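\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rev}[1]{R^{\bullet}(#1)}
\newcommand{\erank}[1]{\chi'_{e}(#1)}

\title{Pebbling without Peaks: A Short Proof of the\\ Coloring Theorem for Reversible Pebbling on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Komarath, Sarma and Sawlani \cite{KSS} proved that the reversible
  pebbling number of a rooted directed tree exceeds the edge rank
  coloring number of the underlying undirected tree by exactly one.
  Their proof rests on Chan's theorem \cite{Chan} that the reversible
  pebble game and the Dymond-Tompa game have the same value.

  We give a short proof directly from the two definitions. We allow a
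  pebble to be placed or removed in one jump whenever the piece of the
  tree below it can be colored with no more colors than there are spare
  pebbles. A placement followed by a removal can then be canceled or
  performed in the opposite order. Thus every pebbling collapses to a
  single jump, and that jump is a coloring of the whole tree.

  The same argument also gives a short proof of Chan's equivalence of
  the two games on all rooted DAGs.
\end{abstract}

\section{Introduction}

The reversible pebble game of Bennett \cite{Ben} measures the memory
needed by a computation that is not allowed to erase information. It is
played on a rooted DAG, whose nodes stand for intermediate values. A
pebble may be placed on a node, or taken off it, only while all
in-neighbors of that node carry pebbles. The player starts with no
pebbles on the graph and has to finish with a single pebble on the root.
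The least number of pebbles that suffices for $G$ is denoted by $\rev{G}$.

Computing $\rev{G}$ is $\mathsf{PSPACE}$-hard in general \cite{Chan}.
For a tree $T$, however, Komarath, Sarma and Sawlani \cite{KSS} showed
that $\rev{T}=\erank{U}+1$, where $\erank{U}$ is the edge rank coloring
number of the underlying undirected tree $U$. Hence $\rev{T}$ does not
depend on the choice of the root, and the linear-time coloring algorithm
of Lam and Yue \cite{LY} computes it.

The difficult half of this theorem is the lower bound. A coloring splits
a tree recursively, whereas a pebbling may interleave its work on
different subtrees in any way. The proof in \cite{KSS} obtains the
recursive structure from two results of Chan \cite{Chan}: the equivalence
with the two-player game of Dymond and Tompa \cite{DT}, and a normal form
for optimal strategies in that game. It then passes through strategy
trees and a matching game to reach colorings. These last steps can be
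shortened by the standard recurrence for $\chi'_e$
(Lemma~\ref{lem:split}), but this leaves the dependence on Chan's results
untouched. De Rezende et al.\ \cite[Appendix~D]{dR} reproved Chan's
equivalence in the language of query complexity, again using a normal
form for optimal strategies. We know of no earlier proof of the theorem
on trees that avoids this equivalence.

\paragraph{Our Results:} We prove the theorem of \cite{KSS} for all
rooted directed trees (Theorem~\ref{thm:main}), without appealing to any
outside result. The proof needs no two-player game, strategy tree or
matching sequence. Its lower bound is a single exchange argument, based
on the fact that joining two trees by an edge costs at most one new
color. Sections~\ref{sec:prelim} and~\ref{sec:main} contain the entire
proof. In Section~\ref{sec:dag}, which the main theorem does not use, we
show that the same exchange proves Chan's equivalence with the
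Dymond-Tompa game.

\paragraph{Origin of the Ideas:} The closest earlier argument is the
analysis of paths by Li, Tromp and Vit\'anyi \cite{LTV}. When $f$ pebbles
are free, they call a pebble \emph{available} if another pebble lies at
most $2^f$ positions before it, and they treat its removal as one big
step. They then prove that the order in which available pebbles are
removed does not affect whether the path can be cleared. On a path, our
jumps are exactly their big steps. What we add is that the edge rank
coloring number is the right replacement for the logarithm of the
distance, and that it suffices to exchange two consecutive jumps.
Removing peaks from a sequence of reversible steps is the classical
confluence argument of Newman \cite{New}. The upper bound is Bennett's
recursion \cite{Ben}, with the tree split at an edge as in \cite{KSS}.

\section{Preliminaries}\label{sec:prelim}

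All graphs are finite. A \emph{rooted DAG} has a node $r$, the root, that
is reachable from every node. In a \emph{rooted directed tree} $T$, each
node other than $r$ therefore has exactly one outgoing edge, which leads
to its parent. We write $T_u$ for the subtree formed by the nodes from
which $u$ is reachable, including $u$. For a set $P$ of nodes, $P+v$ and
$P-v$ stand for $P\cup\{v\}$ and $P\setminus\{v\}$.

\begin{definition}[Reversible Pebbling \cite{Ben}]
  A \emph{configuration} of a rooted DAG $G$ is a set of nodes, said to
  be pebbled. If $P$ contains $v$ and all in-neighbors of $v$, then
  passing from $P-v$ to $P$, or from $P$ to $P-v$, is a \emph{move}. A
  \emph{pebbling} of $G$ is a sequence of moves from $\emptyset$ to
  $\{r\}$. The (persistent) \emph{reversible pebbling number} $\rev{G}$
  is the least $k$ for which some pebbling has at most $k$ nodes in every
  configuration.
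\end{definition}

Note that a sequence of moves played backwards is again a sequence of
moves.

\begin{definition}[Edge Rank Coloring \cite{IRV}]
  An \emph{edge rank coloring} of a tree $U$ with $k$ colors is a map
  from its edges to $\{1,\ldots,k\}$ under which the path between any two
  edges of equal color contains an edge of larger color. The least such
  $k$ is denoted by $\erank{U}$. It is $0$ for a single node.
\end{definition}

We apply $\chi'_e$ to directed trees by ignoring the directions. The only
fact about colorings that we need is the following standard recurrence
(see \cite{IRV}).

\begin{lemma}\label{lem:split}
  If deleting an edge $e$ from a tree $U$ leaves the trees $U_1$ and
  $U_2$, then
  \[
    \erank{U}\le 1+\max\{\erank{U_1},\erank{U_2}\}.
  \]
  If $U$ has at least one edge, then equality holds for some $e$.
\end{lemma}
\begin{proof}
  Color $U_1$ and $U_2$ optimally and give $e$ the next larger color.
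  Every path from $U_1$ to $U_2$ contains $e$, so this is an edge rank
  coloring. Conversely, the largest color in an optimal coloring of $U$
  occurs on just one edge. Deleting that edge leaves two trees that are
  colored with $\erank{U}-1$ colors.
\end{proof}

\section{From Colorings to Pebblings and Back}\label{sec:main}

In this section, $T$ is a rooted directed tree with root $r$. We begin
with the easy direction, which turns a coloring into a pebbling.

\begin{lemma}\label{lem:upper}
  $\rev{T}\le\erank{T}+1$.
\end{lemma}
\begin{proof}
  We use induction on the number of nodes. A single node needs one
  pebble. Otherwise, Lemma~\ref{lem:split} and the inductive hypothesis
  give an edge $(u,v)$ such that each of $T_u$ and $T\setminus T_u$ has a
  pebbling with at most $\erank{T}$ pebbles. Play the pebbling of $T_u$.
  Keeping the pebble on $u$, play the pebbling of $T\setminus T_u$. This
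  is legal because $(u,v)$ is the only edge between the two trees.
  Finally, keeping the pebble on $r$, play the pebbling of $T_u$
  backwards. Each phase holds at most one additional pebble.
\end{proof}

For the other direction, we let the pebbles cut the tree into pieces.

\begin{definition}[Piece]
  Let $P$ be a configuration and let $v\in P$. Delete the outgoing edge
  of every node of $P-r$. The component that contains $v$ is the
  \emph{piece} of $v$ in $P$. We write $c(P,v)$ for its edge rank
  coloring number.
\end{definition}

Each component has exactly one node with no outgoing edge, so distinct
nodes of $P$ have distinct pieces. The piece of $r$ in $\{r\}$ is the
whole tree, so $c(\{r\},r)=\erank{T}$.

\begin{lemma}\label{lem:piece}
  Let $P$ be a configuration and let $v\in P$.
  \begin{enumerate}
  \item If all in-neighbors of $v$ are in $P$, then $c(P,v)=0$.
  \item If $u\in P-v$, then $c(P-u,v)\le 1+\max\{c(P,u),c(P,v)\}$.
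  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The piece of $v$ is a single node.

  (2) Removing $u$ from $P$ restores only the outgoing edge of $u$, if
  there is one. So the piece of $v$ either stays the same or is joined to
  the piece of $u$ by this edge. In the latter case, apply
  Lemma~\ref{lem:split}.
\end{proof}

\begin{lemma}\label{lem:lower}
  $\rev{T}\ge 1+c(\{r\},r)$.
\end{lemma}
\begin{proof}
  Let $k=\rev{T}$. For $v\in P$, call the passage from $P-v$ to $P$, or
  from $P$ to $P-v$, a \emph{jump} if
  \[
    |P|+c(P,v)\le k .
  \]
  By Lemma~\ref{lem:piece}(1), every move of a pebbling with $k$ pebbles
  is a jump. So there is a sequence of jumps
  $\emptyset=P_1,\ldots,P_m=\{r\}$. Choose one for which $\sum_i|P_i|$ is
  as small as possible.

  Suppose that the sequence has a \emph{peak}, that is, three consecutive
  configurations $P-u$, $P$, $P-v$ with $u,v\in P$. If $u=v$, we can omit
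  both jumps, which lowers the sum. If $u\ne v$, then $c(P,u)$ and
  $c(P,v)$ are both at most $k-|P|$, and Lemma~\ref{lem:piece}(2) gives
  \[
    |P-u|+c(P-u,v)\;\le\;(|P|-1)+1+(k-|P|)\;=\;k .
  \]
  Hence there is a jump between $P-u$ and $P-u-v$. By symmetry, there is
  also one between $P-v$ and $P-u-v$. We can therefore replace $P$ by
  $P-u-v$ (Fig.~\ref{fig:peak}), which again lowers the sum.

  So there is no peak. The first jump adds a pebble, and hence every jump
  adds a pebble. Since the last configuration is $\{r\}$, the sequence is
  the single jump from $\emptyset$ to $\{r\}$. This means that
  $1+c(\{r\},r)\le k$.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[>=stealth]
    \node (l) at (-3,0) {$P-u$};
    \node (t) at (0,1.3) {$P$};
    \node (r) at (3,0) {$P-v$};
    \node (b) at (0,-1.3) {$P-u-v$};
    \draw[->] (l) -- node[above left] {\small add $u$} (t);
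    \draw[->] (t) -- node[above right] {\small remove $v$} (r);
    \draw[->,dashed] (l) -- node[below left] {\small remove $v$} (b);
    \draw[->,dashed] (b) -- node[below right] {\small add $u$} (r);
  \end{tikzpicture}
  \caption{Removing a peak. Each dashed jump has one more spare pebble
    than the solid ones. That pebble pays for the new color needed if the
    pieces of $u$ and $v$ merge.}
  \label{fig:peak}
\end{figure}

Since $c(\{r\},r)=\erank{T}$, Lemmas~\ref{lem:upper} and~\ref{lem:lower}
together prove the main theorem.

\begin{theorem}[\cite{KSS}]\label{thm:main}
  Every rooted directed tree $T$, with underlying undirected tree $U$,
  satisfies $\rev{T}=\erank{U}+1$.
\end{theorem}

\section{The Same Exchange on DAGs}\label{sec:dag}

The proof of Lemma~\ref{lem:lower} uses nothing about $T$ or $c$ beyond
the two statements of Lemma~\ref{lem:piece}. In this section, we use this
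observation to recover the equivalence on which the original proof of
Theorem~\ref{thm:main} was built.

\begin{definition}[Dymond-Tompa Game \cite{DT}]
  The game on a rooted DAG $G$ starts with the root pebbled and
  challenged. In each round, the pebbler pebbles a new node, and the
  challenger either moves the challenge to that node or leaves it where
  it is. The game ends once all in-neighbors of the challenged node are
  pebbled. The number $DT(G)$ is the least number of pebbles, counting
  the one on the root, with which the pebbler can force the game to end.
\end{definition}

Let $d(P,v)$ be the number of further pebbles needed when $P$ is pebbled
and $v\in P$ is challenged. Then $DT(G)=1+d(\{r\},r)$. We have $d(P,v)=0$
if all in-neighbors of $v$ are in $P$, and otherwise
\begin{equation}\label{eq:dt}
  d(P,v)=1+\min_{u\notin P}\,\max\{d(P+u,u),\,d(P+u,v)\}.
\end{equation}

\begin{theorem}[\cite{Chan}]
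  Every rooted DAG $G$ satisfies $\rev{G}=DT(G)$.
\end{theorem}
\begin{proof}
  ($\ge$) Both statements of Lemma~\ref{lem:piece} hold for $d$. The
  first is immediate. For the second, either $d(P-u,v)=0$, or $u$ is one
  of the choices in \eqref{eq:dt} for $d(P-u,v)$. The proof of
  Lemma~\ref{lem:lower}, with $d$ in place of $c$, now gives
  $\rev{G}\ge 1+d(\{r\},r)$.

  ($\le$) This is Bennett's recursion again. Let $A(v)$ be the set of
  nodes other than $v$ from which $v$ is reachable. We prove the
  following by induction on $j$: \emph{if $d(P,v)\le j$, and $Q$ is a
  configuration with $v\notin Q$ that agrees with $P$ on $A(v)$, then
  some sequence of moves leads from $Q$ to $Q+v$ with at most $|Q|+1+j$
  pebbles.} The case $P=\{r\}$, $v=r$, $Q=\emptyset$ is the required
  bound.

  If $d(P,v)=0$, one move suffices. Otherwise, \eqref{eq:dt} gives
  $u\notin P$ such that $d(P+u,u)$ and $d(P+u,v)$ are at most $j-1$. If
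  $u\notin A(v)$, apply the inductive hypothesis to $P+u$, $v$ and the
  same $Q$. If $u\in A(v)$, then $u\notin Q$, and $A(u)$ is a subset of
  $A(v)$ that contains neither $u$ nor $v$. Thus $Q$ and $Q+v$ agree with
  $P+u$ on $A(u)$, while $Q+u$ agrees with $P+u$ on $A(v)$. Three uses of
  the inductive hypothesis, the last one played backwards, give
  \[
    Q\;\longrightarrow\;Q+u\;\longrightarrow\;Q+u+v\;\longrightarrow\;Q+v
  \]
  with at most $(|Q|+1)+1+(j-1)$ pebbles.
\end{proof}

\section{Discussion \& Open Problems}

The lower bound in Theorem~\ref{thm:main} comes down to a local trade of
one pebble for one color. Our argument keeps track of space only, since a
single jump may stand for a long sequence of moves. We end with two
questions.

\begin{itemize}
\item Can the exchange be refined to keep track of time? This bears on
  the question, raised in \cite{KSS}, of whether every tree has an
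  optimal pebbling of polynomial length.
\item Are there classes of DAGs beyond trees on which $d(P,v)$ is given
  by a familiar graph parameter of the unpebbled region below $v$?
\end{itemize}

\end{document}
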